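\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\round}[1]{\left\lfloor #1\right\rceil}

\title{Clifford circuits over finite abelian groups\\ in nearly quadratic time and nearly linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a Clifford circuit of size $s$ over an arbitrary finite abelian group can be simulated by a randomized classical algorithm in $\Ot(s^2)$ time and $\Ot(s)$ space. The algorithm samples measurement outcomes and, given the prime factors of the group order, computes exact probabilities and amplitudes. Earlier simulators need matrix multiplication time and quadratic space in the worst case, even for qubits. For groups with no element of order four, which includes qubits, we also sample from an $n$-qudit circuit in $\Ot(ns)$ time with $\Ot(n)$ bits of working memory.
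\end{abstract}

\section{Introduction}

Quantum error correction is built almost entirely out of Clifford gates and Pauli measurements. Such circuits can be studied on classical computers because of the Gottesman-Knill theorem \cite{gottesman}, which simulates them in polynomial time. The degree of that polynomial limits the size of the circuits one can study. It also limits the speedup that a quantum computer restricted to Clifford gates could offer.

Abelian topological codes lead to qudits whose basis is labeled by a finite abelian group $G$. Van den Nest \cite{vandennest} and Bermejo-Vega and Van den Nest \cite{bermejo} gave polynomial time simulations of circuits made of automorphism gates, quadratic phase gates and Fourier transforms over $G$. Moses, Horecki, Deka and Tu{\l}owiecki \cite{moses} showed that these gates generate the whole Clifford group, and deduced a Gottesman-Knill theorem for every $G$. Their theorem gives no exponent.

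The best exponents have been obtained for qubits. Consider a circuit of size $s$ on $n$ qubits, and let $\omega$ be the matrix multiplication exponent. The tableau method of Aaronson and Gottesman samples the output in time $O(ns+n^3)$ \cite{aaronson}. Gosset, Grier, Kerzner and Schaeffer lowered this to $O(ns+n^\omega)$ \cite{gosset}. Guan and Regan compute amplitudes in time $O(s+h^\omega)$ when there are $h$ Hadamard gates \cite{guan}. Pang and Solomonik perform both tasks in time $O(sw^{\omega-1})$, given a tree decomposition of width $w$ \cite{pang}. Simulators for composite dimensions solve dense systems of congruences, usually through Smith normal forms \cite{beaudrap, bermejo, brandl}.

In the worst case all of these methods take time at least of order $s^\omega$ and store a dense matrix with on the order of $s^2$ entries. This happens already at constant depth, when the qudits interact along an expander. The current bound on the exponent is $\omega\leq 9/4$ \cite{openai, li}. Gosset et al.\ asked specifically whether the simulation of graph states on general graphs of bounded degree can be improved.

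In this paper we bring the time down to $\Ot(s^2)$ and the space down to $\Ot(s)$, for every finite abelian group and without fast matrix multiplication. In particular the question of Gosset et al.\ has a positive answer. When $G$ has no element of order four we can sample in time $\Ot(ns)$, so that the $n^\omega$ term disappears at every depth. Unlike the methods above, our algorithms have a probability of error, which can be made as small as desired.

The main obstacle is to find a single outcome of nonzero probability. This is a form of the hidden linear function problem of Bravyi, Gosset and K\"onig \cite{bgk}: a quadratic form is linear on its radical, and one has to find that linear function. Over a field, Wiedemann's method \cite{wiedemann} gives the rank of a sparse matrix, or one vector of its kernel, in nearly quadratic time. The hidden linear function depends on the entire kernel, whose dimension can be proportional to $s$. Block methods produce a basis of the kernel with exponent $3-1/(\omega-1)$ \cite{eggsv}, which exceeds $2$ unless $\omega=2$. Prime power moduli are a further difficulty \cite{giesbrecht}.

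We avoid computing the kernel. We lift the matrix of the form from $\ZZ_N$ to a random integer matrix whose inverse has very small entries, and we show that the hidden linear function can be read off from the solution of a single linear system. Gauss sum reciprocity then turns an amplitude into a Gauss sum in one variable. Several of the supporting tools come from exact linear algebra. We solve systems by Dixon's lifting \cite{dixon}, on a matrix chosen so that its modular inverse is trivial, a device used by Kelner \cite{kelner} for numerical linear systems. Our reduction of vectors is the step used in Wan's iterative refinement \cite{wan}. The use of random perturbations to control invariant factors goes back to Eberly, Giesbrecht and Villard \cite{egv}.

In Section \ref{groups} we define Clifford circuits over $G$ and state the main theorems.

In Section \ref{simulation} we reduce simulation to a theorem about sparse quadratic forms.

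In Section \ref{deep} we give the $\Ot(ns)$ algorithm.

In Sections \ref{lifting} and \ref{hidden} we construct the integer lift and use it to prove the theorem about quadratic forms.

In Section \ref{conclusion} we discuss the limits of these results and some open problems.

\section{The Pauli and Clifford groups}
\label{groups}

We write abelian groups additively, and put $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. Let $\Gamma$ be a finite abelian group with character group $\widehat\Gamma=\Hom(\Gamma,\QQ/\ZZ)$. A \textit{quadratic form} is a map $q:\Gamma\to\QQ/\ZZ$ for which
$$\partial q(x,y)=q(x+y)-q(x)-q(y)$$
is additive in each argument. Linear terms are allowed. The \textit{radical} $\rad(q)$ is the subgroup of all $x$ with $\partial q(x,-)=0$. The form $q$ is additive on its radical, so some character of $\Gamma$ agrees with it there. We call any such character a \textit{hidden linear function} of $q$. The \textit{Gauss sum} of $q$ is $\Sigma(q)=\sum_{x\in\Gamma}\ee(q(x))$. The following fact is standard.

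\begin{proposition}\label{modulus} If $q$ vanishes on $\rad(q)$ then $|\Sigma(q)|^2=|\Gamma|\,|\rad(q)|$, and otherwise $\Sigma(q)=0$. In particular $\Sigma(q-\chi)\neq0$ for every hidden linear function $\chi$.
\end{proposition}
\begin{proof} We have
$$|\Sigma(q)|^2=\sum_{x,y}\ee(q(x+y)-q(y))=\sum_x\ee(q(x))\sum_y\ee(\partial q(x,y))=|\Gamma|\sum_{x\in\rad(q)}\ee(q(x)),$$
and $q$ restricts to a character of $\rad(q)$.
\end{proof}

The \textit{Pauli operators} on $\CC[\Gamma]$ are the products $X_gZ_\chi$ times a phase, where
$$X_g\ket{x}=\ket{x+g},\qquad Z_\chi\ket{x}=\ee(\chi(x))\ket{x}.$$
We call $g$ the $X$-part of such an operator. The \textit{Clifford group} is the normalizer of the Pauli group. It contains the gates
$$A_\tau\ket{x}=\ket{\tau(x)},\qquad S_q\ket{x}=\ee(q(x))\ket{x},\qquad \FF_\iota\ket{x}=\frac{1}{\sqrt{|\Gamma|}}\sum_{\chi\in\widehat\Gamma}\ee(-\chi(x))\ket{\iota(\chi)}$$
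for automorphisms $\tau$, quadratic forms $q$, and isomorphisms $\iota:\widehat\Gamma\to\Gamma$.

Now let $G=\ZZ_{d_1}\times\dots\times\ZZ_{d_r}$, with the $d_j\geq2$ given in binary. A qudit is a copy of $\CC[G]$. An \textit{elementary gate} is a gate $X_g$, $A_\tau$, $S_q$ or $\FF_\iota$ on one or two qudits, specified by its coefficients. The inverse of an elementary gate is elementary. Every Clifford gate on one or two qudits is, up to phase, a product of $\polylog|G|$ elementary gates \cite[Theorem 1]{moses}, and we assume that gates are given in this form. A Pauli operator can be conjugated by an elementary gate in time $\polylog|G|$ \cite{vandennest, bermejo}. Doing so for each gate of a circuit in turn will be called a \textit{pass}.

A \textit{Clifford circuit} starts with $n$ qudits in the state $\ket{0}$ and applies a sequence of elementary gates and one-qudit measurements in the standard basis. Its \textit{size} $s$ is $n$ plus the length of the sequence.

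\begin{proposition}\label{coset} Let $U$ be a Clifford operator on $n$ qudits, and let $\Lambda:\Ghat^n\to G^n$ send $\chi$ to the $X$-part of $UZ_\chi U^\dagger$. The distribution $|\bra{y}U\ket{0}|^2$ is uniform on a coset of the image of $\Lambda$.
\end{proposition}
\begin{proof} The state $\ket{\psi}=U\ket{0}$ is fixed by each $UZ_\chi U^\dagger$, so the distribution is invariant under translation by $\Lambda(\chi)$. The projector $\ket{\psi}\bra{\psi}$ is the average of these operators, so its $(y,y')$ entry vanishes unless $y-y'$ is in the image of $\Lambda$.
\end{proof}

Following Gidney \cite{gidney}, whose simulator rests on this fact for qubits, we call a point $y_0$ of the coset a \textit{reference sample}. Given one, we obtain a true sample $y_0+\Lambda(\chi)$ by choosing $\chi$ uniformly and making one pass. Note also that if $\bra{0}X_gZ_\chi U\ket{0}\neq0$ then $-g$ is a reference sample.

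Time is counted in bit operations on a random access machine. The error parameter is $\delta\in(0,1/2)$, and $\Ot$ hides a fixed power of $\log(s|G|/\delta)$. The error in drawing uniform elements of $G$ from random bits is absorbed into $\delta$. Our main result is the following:

\begin{theorem}\label{main} Let $G$ be any finite abelian group. For a Clifford circuit of size $s$ over $G$, each of the following tasks has a randomized algorithm using $\Ot(s^2)$ time and $\Ot(s)$ space.
\begin{enumerate}
\item Sample the measurement outcomes, within total variation distance $\delta$. One may also condition on prescribed values for some of the outcomes. A condition of probability zero is reported as such with probability at least $1-\delta$.
\item Compute exactly the probability that a given set of measurements has prescribed outcomes.
\item For a circuit $U$ without measurements and $y\in G^n$, compute $\bra{y}U\ket{0}$ exactly, including its phase.
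\end{enumerate}
In (2) and (3) the prime factors of $|G|$ are part of the input, and the answer is correct with probability at least $1-\delta$.
\end{theorem}

For deep circuits we have a second bound, which is proved in Section \ref{deep}:

\begin{theorem}\label{main-deep} Suppose that $G$ has no element of order four. Let $U$ be a circuit of size $s$ on $n$ qudits, without measurements, stored in read-only memory. One can sample from $|\bra{y}U\ket{0}|^2$ within total variation distance $\delta$ in time $\Ot(ns)$, using $\Ot(n)$ bits of working memory.
\end{theorem}

For example, one-qubit Pauli measurements on a graph state with $n$ vertices and $m$ edges can be sampled in time $\Ot(n(n+m))$. For bounded degree this is $\Ot(n^2)$, and Theorem \ref{main} gives the same bound with postselection. There is no conflict with the quadratic memory lower bound of \cite{kwb}. That bound concerns simulators which meet each operation once, whereas ours read the circuit many times.

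\section{Simulating Clifford circuits}
\label{simulation}

Let $N$ be even, and let $e_1,\dots,e_t$ be the standard basis vectors. Every quadratic form on $\ZZ_N^t$ can be written as
\begin{equation}\label{form}
q(x)=\frac{x^TB_0x+2\,\ell_0\cdot x}{2N},
\end{equation}
where $B_0$ is symmetric and the entries of $B_0$ and $\ell_0$ are integers in $[0,N)$. Indeed, define $B_0$ by $\partial q(e_i,e_j)=(B_0)_{ij}/N$. Since $N$ is even, $x^TB_0x/2N$ is well defined modulo $1$ on $\ZZ_N^t$, and it differs from $q$ by a character. In Sections \ref{lifting} and \ref{hidden} we prove:

\begin{theorem}\label{arithmetic} Let $q$ be given by \eqref{form}, where $B_0$ has at most $\sigma$ nonzero entries and $\sigma\geq t$. With probability at least $1-\delta$, in time $\Ot(t\sigma)$ and space $\Ot(\sigma)$, one can
\begin{enumerate}
\item solve $B_0x\equiv v\pmod N$ for a given $v$, or report that there is no solution;
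\item find a hidden linear function of $q$;
\item decide whether $\Sigma(q)=0$ and, if it is not, compute a rational $\theta$ with $\Sigma(q)=|\Sigma(q)|\,\ee(\theta)$ and approximate $|\rad(q)|$ within one percent.
\end{enumerate}
Here $\Ot$ hides a fixed power of $\log(tN/\delta)$.
\end{theorem}

To apply it we use a sum over paths, as is done for qubits in \cite{guan}. Call a gate $V$ on $\CC[\Gamma]$ \textit{flat} if $\bra{y}V\ket{x}=|\Gamma|^{-1/2}\ee(q(x,y))$ for a quadratic form $q$ on $\Gamma\times\Gamma$. Fourier transforms are flat, and so are adjoints of flat gates. If $V$ is $X_g$, $A_\tau$ or $S_q$ then $\FF_\iota V$ is flat, and $V=\FF_\iota^\dagger\cdot(\FF_\iota V)$. Thus a circuit $U$ without measurements can be rewritten with $O(s)$ flat gates. We insert $\FF_\iota^\dagger\FF_\iota$ on any idle wire.

The gates cut the wires into segments. Label the input segments by $0$ and the output segments by $y$, and sum over the labels of the remaining $m=O(s)$ segments. This gives
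\begin{equation}\label{path}
\bra{y}U\ket{0}=\kappa_y\,\Sigma(Q_y),
\end{equation}
where $\kappa_y\neq0$ is an explicit constant and $Q_y$ is a quadratic form on $G^m$. Each gate contributes to $Q_y$ a term involving at most four segments.

Put $N=2|G|$ and $t=rm$. The pullback of $Q_y$ along the reduction map $\ZZ_N^t\to G^m$ has the shape \eqref{form} with $\sigma=O(r^2s)=\Ot(s)$, and it can be written down in time $\Ot(s)$.

\begin{proof}[Proof of Theorem \ref{main}] Replace each measurement by the automorphism gate $\ket{g,h}\mapsto\ket{g,g+h}$ onto a fresh qudit. We obtain a circuit $U$ of size $O(s)$, and the outcomes are distributed as certain coordinates of a sample from $|\bra{y}U\ket{0}|^2$.

We first find a reference sample. Theorem \ref{arithmetic} gives a hidden linear function of the pullback of $Q_0$. The kernel of $\ZZ_N^t\to G^m$ lies in the radical of the pullback, and the pullback vanishes on it. Hence this function descends to a hidden linear function $\chi=(\chi_1,\dots,\chi_m)$ of $Q_0$. Let $U'$ be the circuit obtained by inserting $Z_{-\chi_j}$ on the $j$th segment for every $j$. By \eqref{path} and Proposition \ref{modulus},
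$$\bra{0}U'\ket{0}=\kappa_0\,\Sigma(Q_0-\chi)\neq0.$$
One pass moves all of the inserted operators to the end, giving $U'=X_gZ_\eta U$ up to phase. Thus $y_0=-g$ is a reference sample, and we can sample by Proposition \ref{coset}.

Now suppose we condition on $\pi(y)=y_*$, where $\pi$ is a projection onto some of the qudits. Draw a uniform character $\chi'$, solve
$$\pi\Lambda(\chi'')=y_*-\pi(y_0)-\pi\Lambda(\chi')$$
for $\chi''$, and output $y_0+\Lambda(\chi'+\chi'')$. The equation is solvable exactly when the condition has positive probability. The solver sees $\chi'$ only through $\pi\Lambda(\chi')$, and given this value $\chi'$ is uniform on a coset of $\ker\pi\Lambda$. So $\chi'+\chi''$ is uniform among the characters which meet the condition, as required.

To solve the equation, take an unknown Pauli label in $G\times\Ghat$ for each segment. The inputs, the gates and the outputs impose $O(rs)$ linear congruences, each modulo some $d_j$ and each in $O(r)$ integer unknowns. Multiplying each by $N/d_j$ gives a sparse system $Ex\equiv v\pmod N$. We apply Theorem \ref{arithmetic} to the symmetric matrix $\left(\begin{smallmatrix}0&E\\E^T&0\end{smallmatrix}\right)$ and the right-hand side $(v,0)$. This proves (1).

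For (3), the Sylow subgroups $G_p^m$ of $G^m$ are orthogonal under $\partial Q_y$. Hence $\Sigma(Q_y)$ is the product of the Gauss sums of the restrictions of $Q_y$ to them. Pull such a restriction back along a coordinatewise surjection $\ZZ_N^t\to G_p^m$. This preserves sparsity, and it multiplies both the Gauss sum and the order of the radical by $N^t/|G_p|^m$. Theorem \ref{arithmetic} therefore tells us whether the Gauss sum of the restriction vanishes. If not, it gives the phase, and the order of the radical within one percent. That order is a power of $p$, so we know it exactly, and Proposition \ref{modulus} gives the absolute value.

For (2), the probability is $\bra{0}U^\dagger\Pi U\ket{0}$, where $\Pi$ projects some qudits onto prescribed basis states. This is the sum over paths for the circuit $U^\dagger U$ with the labels of some middle segments fixed. We evaluate it as in (3).
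\end{proof}

Once the reference sample is known, every further unconditioned sample costs $\Ot(s)$. Conditional sampling also handles adaptive circuits. Suppose that a circuit consists of $k$ blocks, each chosen according to the outcomes of the earlier ones. Sampling each block conditionally on the earlier outcomes, with error $\delta/k$, takes time $\Ot(ks^2)$ and space $\Ot(s)$ apart from the classical control.

\section{Deep circuits}
\label{deep}

The sum over paths has a variable for every segment. To prove Theorem \ref{main-deep} we use a form with only $\Ot(n)$ variables, which is dense but can be evaluated in one pass. We need an observation which will be used again in Section \ref{lifting}.

\begin{lemma}\label{border} Let $S$ be a symmetric matrix over a field, and let $S^{(j)}$ be its leading $j\times j$ block. If $S^{(j)}$ and $S^{(j-1)}$ have the same rank, then $S_{jj}$ is determined by the other entries of $S^{(j)}$.
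\end{lemma}
\begin{proof} The last column $(v,S_{jj})$ of $S^{(j)}$ is a combination of the others, so $v=S^{(j-1)}u$ and $S_{jj}=v\cdot u$ for some $u$. If also $v=S^{(j-1)}u'$, then $v\cdot u=u'^TS^{(j-1)}u=v\cdot u'$.
\end{proof}

The next proposition uses the Lanczos iteration with a random diagonal preconditioner, a familiar technique over finite fields \cite{ek, chen}. Here the iteration splits a quadratic form in characteristic two into planes, each of which is used once and then discarded.

\begin{proposition}\label{lanczos} Let $Q:\F_2^k\to\F_2$ satisfy $Q(x+y)=Q(x)+Q(y)+x^TBy$. With probability at least $1-\delta$ one can find $z\in\F_2^k$ such that $Q(x)=z\cdot x$ on $\ker B$. This takes $\Ot(k)$ evaluations of $Q$ and multiplications by $B$, together with $\Ot(k^2)$ further time and $\Ot(k)$ space.
\end{proposition}
\begin{proof} Let $\F$ be a field of characteristic two with at least $k^3/\delta$ elements and degree $O(\log(k/\delta))$. Choose a basis $\zeta_0=1,\zeta_1,\dots$ of $\F$ over $\F_2$. We extend $Q$ to $\F^k$ as a homogeneous quadratic polynomial. For $x_a\in\F_2^k$ we have
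$$Q\Big(\sum_a\zeta_ax_a\Big)=\sum_a\zeta_a^2Q(x_a)+\sum_{a<a'}\zeta_a\zeta_{a'}\,x_a^TBx_{a'},$$
so working over $\F$ costs only logarithmic factors.

The form $[x,y]=x^TBy$ is symmetric and alternating. Let its rank be $2\rho$. Choose a diagonal matrix $P$ and a vector $v$ uniformly over $\F$, and put $T=PB$. Then $[Tx,y]=[x,Ty]$. It follows that $h(x,y)=[x,Ty]$ is symmetric, that $T^2$ is self-adjoint for $h$, and that
\begin{equation}\label{parity}
[T^av,T^{a'}v]=[T^{(a+a')/2}v,T^{(a+a')/2}v]=0\qquad\text{when $a+a'$ is even.}
\end{equation}
Let $\Delta_j$ be the Gram determinant of $v,T^2v,\dots,T^{2j-2}v$ under $h$, with $\Delta_0=1$. We claim that for $1\leq j\leq\rho$ it is a nonzero polynomial in the entries of $P$ and $v$.

By \eqref{parity}, the Gram determinant of $v,Tv,\dots,T^{2j-1}v$ under $[-,-]$ is $\Delta_j^2$. An alternating matrix of rank $2\rho$ has an invertible principal submatrix of size $2\rho$, and by expansion of the Pfaffian it has one, say $B'$, of size $2j$. Take $P$ and $v$ to be supported on these $2j$ coordinates. It is then enough to find a diagonal $P'$ over the algebraic closure for which $P'B'$ has a cyclic vector.

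Let $Y$ be the variety of diagonal matrices $\Theta$ such that $B'-\Theta$ has corank at least two. For $\Theta\in Y$ there are two indices at which the rank of the leading blocks of $B'-\Theta$ does not grow. By Lemma \ref{border}, each of the corresponding entries of $\Theta$ is determined by the earlier entries. Hence $\dim Y\leq 2j-2$. Since $0\notin Y$, the lines through $0$ which meet $Y$ fill a set of dimension at most $2j-1$. Choose an invertible $\Theta$ outside this set and let $P'=\Theta^{-1}$. Every eigenspace $\ker(B'-\mu\Theta)$ of $P'B'$ is a line, so $P'B'$ has a cyclic vector. This proves the claim.

The degree of $\Delta_j$ is $2j^2+j\leq k^2$. By the Schwartz-Zippel lemma, $\Delta_1\cdots\Delta_\rho\neq0$ with probability at least $1-\delta$, and we assume this from now on. Starting from $v_0=v$, compute $h_j=h(v_j,v_j)$ and
$$v_{j+1}=T^2v_j-\frac{h(T^2v_j,v_j)}{h_j}\,v_j-\frac{h(T^2v_j,v_{j-1})}{h_{j-1}}\,v_{j-1},$$
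omitting the last term for $j=0$ and stopping when $h_j=0$. Since $T^2$ is self-adjoint, this is Gram-Schmidt orthogonalization of $v,T^2v,\dots$ under $h$, and $h_j=\Delta_{j+1}/\Delta_j$. By \eqref{parity}, the planes spanned by $v_j$ and $Tv_j$ with $h_j\neq 0$ are mutually orthogonal and nondegenerate under $[-,-]$. There is room for at most $\rho$ such planes. So the iteration stops exactly at $j=\rho$, and $\F^k$ is the orthogonal sum of these planes and $\ker B$.

The projection onto the $j$th plane is $\pi_jx=([x,Tv_j]v_j+[x,v_j]Tv_j)/h_j$. The function $Q'(x)=Q(x)-\sum_jQ(\pi_jx)$ is the value of $Q$ on the component of $x$ in $\ker B$. It is therefore additive, and $Q'(x)=\sum_iQ'(e_i)x_i^2$. Moreover
$$Q(\pi_je_i)=\frac{\alpha^2Q(v_j)+\alpha'^2Q(Tv_j)+\alpha\alpha'h_j}{h_j^2},\qquad\alpha=(BTv_j)_i,\quad\alpha'=(Bv_j)_i.$$
Thus we can accumulate all of the $Q'(e_i)$ as the iteration runs. Each step uses $O(1)$ calls to $Q$ and $B$ over $\F$, $O(k)$ field operations, and $O(1)$ stored vectors.

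Let $z_i$ be the coefficient of $\zeta_0$ in $Q'(e_i)$. For $x\in\F_2^k\cap\ker B$ we have $Q(x)=\sum_iQ'(e_i)x_i$, and taking the coefficient of $\zeta_0$ gives $Q(x)=z\cdot x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-deep}] A pass takes time $\Ot(s)$ and memory $\Ot(n)$, so we only need a reference sample. The group $G$ is the product of a group of odd order and a power of $\ZZ_2$. The orders of the factors are coprime, so every elementary gate is a tensor product of elementary gates over them. We treat the two factors separately.

For odd order one pass is enough, as is known from the discrete Wigner function \cite{gross, veitch}. Here is a direct argument. The operator $A_{-1}:\ket{y}\mapsto\ket{-y}$ commutes with $A_\tau$ and $\FF_\iota$. Conjugating it by $X_g$ gives $X_{2g}A_{-1}$, and conjugating it by $S_q$ gives $Z_\chi A_{-1}$ with $\chi(x)=q(x)-q(-x)$. So one pass finds $g$ and $\eta$ with $UA_{-1}U^\dagger=X_gZ_\eta A_{-1}$ up to phase. Since $A_{-1}$ fixes $\ket{0}$, the support of $U\ket{0}$ is preserved by the involution $y\mapsto g-y$. The support has odd size by Proposition \ref{coset}, so it contains the fixed point $g/2$.

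The other factor is a circuit on $k\leq rn$ qubits. For $x\in\F_2^k$ write
$$UZ_xU^\dagger=\ee(\varphi(x)/4)\,X_{\Lambda x}Z_{\Lambda'x},\qquad\varphi(x)=\lambda(x)+2Q(x),$$
with $\lambda(x),Q(x)\in\{0,1\}$. Multiplying two of these operators gives
$$\varphi(x+y)\equiv\varphi(x)+\varphi(y)+2\,(\Lambda'x)\cdot(\Lambda y)\pmod4.$$
So $\lambda$ is linear, and we regard it as a vector. Accounting for the carry, $Q$ satisfies the hypothesis of Proposition \ref{lanczos} with $B=\Lambda'^T\Lambda+\lambda\lambda^T$. One pass evaluates $Q(x)$ and $\Lambda x$, and $k$ passes find $\lambda$. By the commutation relations, $\Lambda'^Tw$ is the $X$-part of $U^\dagger X_wU$, which takes one backward pass. Proposition \ref{lanczos} therefore gives a vector $z$ within the stated bounds.

If $\Lambda x=0$, then setting $y=x$ above shows that $\lambda(x)=0$. Hence $Bx=0$ and $\ee(\varphi(x)/4)=(-1)^{z\cdot x}$. It follows that
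$$|\bra{0}UX_z\ket{0}|^2=2^{-k}\sum_x(-1)^{z\cdot x}\bra{0}UZ_xU^\dagger\ket{0}=2^{-k}|\ker\Lambda|>0.$$
Moving $X_z$ through $U$ yields a reference sample.
\end{proof}

\section{Lifting to the integers}
\label{lifting}

We now turn to Theorem \ref{arithmetic}. The form \eqref{form} determines its matrix only modulo $N$, and we will use this freedom to choose a convenient integer matrix. We write $\|\cdot\|$ for the maximum norm and its operator norm, and $\round{\cdot}$ for entrywise rounding to a nearest integer.

Let $W$ be the least power of two with $W\geq\max(t,N,2^{16})$. Put
$$\beta=N+1,\qquad L=W^8,\qquad\varepsilon=W^{-8},$$
and let $M$ be the least power of $N^2$ with $M\geq W^{20}$, so that $M<W^{22}$. Choose a Hankel matrix $H=(h_{i+j})$, a diagonal matrix $\Theta$ and a vector $b\in\ZZ^t$, with all parameters independent and uniform in $\{0,\dots,L-1\}$. Define
$$B=MI+\beta\,(B_0+NH+N\Theta).$$
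This matrix is symmetric, and
$$B\equiv B_0\pmod N,\qquad B\equiv I\pmod\beta,\qquad\|B-MI\|\leq\beta N(t+1)L\leq4W^{11}\leq\varepsilon M.$$
Hence $B$ is positive definite, its leading minors are positive integers at most $(2M)^t$, and $M^t$ approximates $\det B$ within one percent. For every real vector $w$,
\begin{equation}\label{approx}
\|w/M-B^{-1}w\|\leq\varepsilon\|B^{-1}w\|,\qquad\|B^{-1}w\|\leq2\|w\|/M.
\end{equation}
Multiplication by $H$ is a polynomial multiplication, which takes nearly linear time \cite{gathen}. So multiplying $B$ by a vector with $O(\log W)$-bit entries takes time $\Ot(\sigma)$.

Let $C=\ZZ^t/B\ZZ^t$. We call the pair $(B,b)$ \textit{good} if the subgroup $NC$ is generated by $Nb$. The group $C$ itself may need many generators, since it contains a copy of $\rad(q)$.

\begin{lemma}\label{good} The pair $(B,b)$ is good with probability at least $1/10$.
\end{lemma}
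\begin{proof} Call a prime $p$ \textit{bad} if there is $x\in\ZZ^t$ with
$$x\not\equiv0\pmod p,\qquad Bx\equiv0\pmod{pN},\qquad b\cdot x\equiv0\pmod p.$$
If the pair is not good, then $NC$ has a character of some prime order $p$ which vanishes on $Nb$. Extend it to $C$, where it has the form $y\mapsto w\cdot y$ with $w\in\QQ^t$ and $Bw\in\ZZ^t$. Then $x=pNw$ shows that $p$ is bad. So it suffices to bound the probability that a bad prime exists. No divisor of $\beta$ is bad, because $B\equiv I\pmod\beta$.

First let $p\leq W^3$ with $p\nmid\beta$. The lattice
$$K=\{x\in\ZZ^t:Bx\equiv0\pmod N\}$$
depends only on $B_0$. Let $K_p$ be its image in $\F_p^t$, of dimension $d$. For $x,x'\in K$ put $\gamma(x,x')=x\cdot(Bx'/N)\bmod p$. This is symmetric and vanishes when $x\in p\ZZ^t$, so it defines a bilinear form on $K_p$. It equals $\beta x^THx'$ plus a form which does not depend on $H$. If $p$ is bad, then some line of $K_p$ lies in the radical of $\gamma$ and is orthogonal to $b$.

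Suppose for the moment that $H$ and $b$ are exactly uniform modulo $p$, and fix a nonzero $x\in K_p$. If $x_j$ is its last nonzero entry, then $(Hx)_i$ is $h_{i+j}x_j$ plus terms in earlier parameters. So $Hx$ is uniform in $\F_p^t$, and $x$ lies in the radical of $\gamma$ with probability $p^{-d}$. Independently, $b\cdot x=0$ with probability $1/p$. There are $(p^d-1)/(p-1)$ lines, so $p$ is bad with probability less than $1/(p(p-1))$. In truth each of the fewer than $3t$ parameters is within total variation distance $p/L$ of uniform modulo $p$. These primes therefore contribute at most
$$\sum_p\frac1{p(p-1)}+W^3\cdot\frac{3tW^3}{L}\leq\frac12+\frac16+\frac1{20}+\frac1{42}+\frac1{10}+\frac3W<0.85.$$

Now consider primes $p>W^3$, which do not divide $\beta N$. A parameter takes a prescribed residue modulo $p$ with probability at most $2W^{-3}$. Each leading minor of $B$ has at most $t\log_2(2M)\leq W^2/100$ prime factors. If $p$ is bad then $B$ is singular modulo $p$, and there are two cases.

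If the corank is at least two, let $j\geq2$ be the first index at which the leading block $B^{(j)}$ has corank at least two. Then $B^{(j-1)}$ has corank one and the same rank as $B^{(j)}$. So $p$ divides $\det B^{(j-1)}$, which does not depend on $\Theta_{jj}$, and by Lemma \ref{border} the residue of $\Theta_{jj}$ is determined by the other parameters. For each $j$, the probability that this happens for some $p$ is at most $(W^2/100)\cdot2W^{-3}$.

If the corank is one, then $p$ divides $\det B$ and $b$ is orthogonal to a line determined by $B$ and $p$. The same bound applies. The large primes contribute at most $t\cdot(W^2/100)\cdot2W^{-3}\leq0.02$ in total, and the lemma follows.
\end{proof}

A vector $B^{-1}v$ can take on the order of $t^2$ bits to write down, so we cannot store it. We will instead generate its digits one at a time. Let $J$ be the least integer with $\beta^J>(2M)^{2t+3}$. Then $J=\Ot(t)$ and $J\leq W^2$. Call $w\in\ZZ^t$ \textit{reduced} if $\|B^{-1}w\|\leq1$. A reduced vector has $\|w\|\leq2M$, and $b$ is reduced by \eqref{approx}.

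\begin{lemma}\label{tools} Let $0\leq k<\beta^J$ be an integer, and let $u,v\in\ZZ^t$ have norm at most $M$.
\begin{enumerate}
\item If $w\in\ZZ^t$ and $\|B^{-1}w\|\leq W^2$, then $w-B\round{w/M}$ is reduced and has the same class as $w$ in $C$.
\item One can find a reduced vector in the class of $kb$.
\item One can generate, in order, vectors $f_0,\dots,f_{J-1}\in\ZZ^t$ of norm at most $N/2$ such that $\sum_j\beta^jf_j\equiv kB^{-1}v\pmod{\beta^J}$.
\item One can compute the rational number $u^TB^{-1}v$ exactly.
\end{enumerate}
Each of (2)--(4) takes time $\Ot(t\sigma)$ and working space $\Ot(t)$.
\end{lemma}
\begin{proof} For (1), inequality \eqref{approx} gives $\|B^{-1}w-\round{w/M}\|\leq1/2+\varepsilon W^2\leq1$. For (2), start from $w=0$ and read the $\Ot(t)$ binary digits of $k$ from the top. At each digit replace $w$ by $2w$ or $2w+b$, and apply (1).

For (3), write $k=\sum_jk_j\beta^j$ in base $\beta$ and set $\rho_0=0$. Let $f_j$ be the residue of $\rho_j+k_jv$ modulo $\beta$ with entries in $[-N/2,N/2]$, and put
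$$\rho_{j+1}=(\rho_j+k_jv-Bf_j)/\beta.$$
This is an integer vector because $B\equiv I\pmod\beta$. Summing the recurrence gives $B\sum_j\beta^jf_j+\beta^J\rho_J=kv$. Also $\|\rho_{j+1}\|\leq\|\rho_j\|/\beta+2M$, so $\|\rho_j\|\leq4M$ throughout. Each step thus takes time $\Ot(\sigma)$.

For (4), run (3) with $k=1$ and accumulate $\sum_j\beta^j\,u\cdot f_j$. This is $u^TB^{-1}v$ modulo $\beta^J$. The denominator of this fraction divides $\det B$, so it is prime to $\beta$ and at most $(2M)^t$. By \eqref{approx}, the numerator is at most $(2M)^{t+2}$ in absolute value. Twice the product of these bounds is less than $\beta^J$, so the extended Euclidean algorithm recovers the fraction \cite[Section 5.10]{gathen}. On $\Ot(t)$-bit integers it takes time $\Ot(t^2)$ and space $\Ot(t)$.
\end{proof}

Using (4) we compute
$$Nb^TB^{-1}b=\alpha/D$$
in lowest terms, with $D\geq1$. We then choose $c\in[0,2D)$ such that $c\alpha\equiv1\pmod D$ and $cD$ is even. This is possible because for odd $D$ we can change the parity of $c$ by adding $D$. Let $C[N]$ be the subgroup of $C$ killed by $N$.

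\begin{lemma}\label{structure} The map $x\mapsto Bx/N$ is an isomorphism from $\rad(q)=K/N\ZZ^t$ to $C[N]$. If $(B,b)$ is good then $|NC|=D$, the matrix $R=NDB^{-1}$ is integral, and the vector $a=Rb$ satisfies
$$R\equiv c\,aa^T\pmod D.$$
\end{lemma}
\begin{proof} A class $y$ lies in $C[N]$ exactly when $Ny=Bx$ for some $x\in\ZZ^t$, and then $x\in K$. It is zero exactly when $x\in N\ZZ^t$. This proves the first statement.

The pairing $\langle y,y'\rangle=Ny^TB^{-1}y'\bmod1$ on $C$ has radical $C[N]$, so it is nondegenerate on $C/C[N]\cong NC$. For a good pair this quotient is generated by $b$. Its order is then the order of $\langle b,b\rangle$, which is $D$. Hence $ND$ kills $C$, and $R$ is integral.

Write $e_i=k_ib$ in $C/C[N]$. Computing $\langle e_i,b\rangle$ and $\langle e_i,e_j\rangle$ gives $a_i\equiv k_i\alpha$ and $R_{ij}\equiv k_ik_j\alpha$ modulo $D$. Thus $R_{ij}\equiv ca_ia_j$.
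\end{proof}

\section{The hidden linear function and the Gauss sum}
\label{hidden}

The following formula is the heart of the algorithm. It expresses the values of the form on the whole lattice $K$ through the single vector $a$.

\begin{proposition}\label{formula} Let $(B,b)$ be good, and define $u\in\{0,1\}^t$ by
$$u_i=\round{ca_i^2/D}\bmod2.$$
Then $Bu$ has even entries, and
$$\frac{x^TBx}{2N}\equiv\frac{(Bu/2)\cdot x}{N}\pmod1\qquad\text{for all }x\in K.$$
The vector $u$ can be computed in time $\Ot(t\sigma)$ and working space $\Ot(t)$.
\end{proposition}
\begin{proof} By Lemma \ref{structure}, $E=(R-caa^T)/D$ is a symmetric integer matrix. We have $E_{ii}=N(B^{-1})_{ii}-ca_i^2/D$, and the first term has absolute value at most $2N/M$. So $ca_i^2/D$ is within $2N/M$ of the integer $-E_{ii}$, and $u_i\equiv E_{ii}\pmod2$.

Let $x\in K$ and $y=Bx/N\in\ZZ^t$. Then $Ry=Dx$, and so $a\cdot y=D\,(b\cdot x)$. Therefore
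$$\frac{x^TBx}{N}=\frac{y^TRy}{D}=y^TEy+cD\,(b\cdot x)^2\equiv u\cdot y\pmod2,$$
because $cD$ is even and $E$ is symmetric. Dividing by two gives the formula. Taking $x=Ne_i$ gives $(Bu)_i\equiv NB_{ii}\equiv0\pmod2$.

It remains to compute $u$ without storing $a$. Apply Lemma \ref{tools}(3) with $k=D$ and $v=Nb$. Both $a$ and $\sum_j\beta^jf_j$ have norm less than $\beta^J/2$, since $\|a\|\leq ND$. They are congruent modulo $\beta^J$, so they are equal.

Alongside the $f_j$ we generate reduced vectors $w_j$ in the class of $\beta^jcb$. We get $w_0$ from Lemma \ref{tools}(2), and $w_{j+1}$ by applying Lemma \ref{tools}(1) to $\beta w_j$. The vectors $NB^{-1}w_j$ and $\beta^jca/D$ differ by an element of $N\ZZ^t$. Since $N$ is even,
$$\frac{ca_i^2}{D}=\sum_{j<J}(f_j)_i\,\frac{\beta^jca_i}{D}\equiv\sum_{j<J}(f_j)_i\,(NB^{-1}w_j)_i\pmod2.$$
By \eqref{approx}, replacing $B^{-1}w_j$ by $w_j/M$ changes the sum by at most $JN^2\varepsilon\leq W^{-4}$. As $W^{-4}+2N/M<1/2$, we conclude that
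$$u_i=\round{\frac NM\sum_{j<J}(f_j)_i\,(w_j)_i}\bmod2.$$
These $t$ sums have $O(\log W)$ bits each, and we accumulate them as $j$ increases.
\end{proof}

For the Gauss sum we use two classical results. The first is the reciprocity formula of Krazer, for which see \cite{jeffrey, deloup}. If $N$ is even, $B$ is a positive definite symmetric integer matrix of size $t$, and $\ell\in\ZZ^t$, then
\begin{equation}\label{reciprocity}
\sum_{x\in\ZZ_N^t}\ee\left(\frac{x^TBx+2\,\ell\cdot x}{2N}\right)=\frac{N^{t/2}\,\ee(t/8)}{\sqrt{\det B}}\sum_{y\in\ZZ^t/B\ZZ^t}\ee(-q^*(y)),
\end{equation}
where $q^*(y)=(Ny+\ell)^TB^{-1}(Ny+\ell)/2N$. The second is Gauss's evaluation in one variable \cite[Section 1.5]{bew}. If $\alpha'$ and $D$ are coprime positive integers and $\alpha'D$ is even, then
\begin{equation}\label{gauss}
\sum_{k\in\ZZ_D}\ee\left(\frac{\alpha'k^2}{2D}\right)=
\begin{cases}
\left(\frac{\alpha'/2}{D}\right)\ee\left(\frac{(D-1)^2}{16}\right)\sqrt D&\text{if $D$ is odd,}\\[4pt]
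\left(\frac{2D}{\alpha'}\right)\left(1+\ee\left(\frac{\alpha'}4\right)\right)\sqrt{D/2}&\text{if $D$ is even.}
\end{cases}
\end{equation}
The first factor in each line is a Jacobi symbol. It is computed by the Euclidean algorithm, with no need to factor $D$.

\begin{proof}[Proof of Theorem \ref{arithmetic}] We begin with a procedure which can be run for any pair $(B,b)$ and any $v\in\ZZ^t$ with $\|v\|\leq N$. Compute $Db^TB^{-1}v$, and reject if it is not an integer. Otherwise put $k=cDb^TB^{-1}v\bmod D$, find a reduced $w$ in the class of $kb$, and let $x=\round{(v-Nw)/M}$. Accept if $Bx=v-Nw$, and reject otherwise. By Lemma \ref{tools} this takes time $\Ot(t\sigma)$.

If the procedure accepts, then $B_0x\equiv v\pmod N$ and the class of $v$ in $C$ is a multiple of $Nb$. Conversely, suppose that the pair is good and that the congruence is solvable. Then the class of $v$ lies in $NC$, so it equals $k'Nb$ for some $k'$. Thus $Db^TB^{-1}v$ is an integer congruent to $k'\alpha$ modulo $D$, and $k\equiv k'\pmod D$. Since $|NC|=D$, the vector $B^{-1}(v-Nw)$ is integral. Its norm is at most $N+1$, so by \eqref{approx} it equals $x$, and the procedure accepts.

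This gives a test for goodness. Run the procedure on $v=Ny$ for a uniform $y\in\{0,1\}^t$. A good pair always passes. For any other pair, the $y\in\ZZ^t$ such that $Ny$ is a multiple of $Nb$ in $C$ form a proper subgroup. This subgroup omits some $e_i$, so the pair passes with probability at most $1/2$. We draw $O(\log(1/\delta))$ pairs, test each of them $O(\log(1/\delta))$ times, and keep the first which passes all of its tests. By Lemma \ref{good} we obtain a good pair with probability at least $1-\delta$. We assume this from now on. Part (1) is then given by the procedure itself.

For (2), note that $B-B_0$ is $N$ times a symmetric integer matrix. So $q(x)=(x^TBx+2\,\ell\cdot x)/2N$, where $\ell$ is $\ell_0+\diag(B-B_0)/2$ reduced modulo $N$. By Proposition \ref{formula}, the character $x\mapsto z\cdot x/N$ with $z=Bu/2+\ell$ is a hidden linear function.

For (3), the annihilator of $\ker B_0$ in $\ZZ_N^t$ is the image of $B_0$, because $B_0$ is symmetric. By Proposition \ref{modulus}, $\Sigma(q)\neq0$ exactly when $B_0x\equiv z\pmod N$ is solvable, and we decide this by (1). By Lemma \ref{structure} we have $|\rad(q)|=\det B/D$, which $M^t/D$ approximates within one percent.

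It remains to find the phase when $q$ vanishes on $K$. For $x\in K$ and $y\in\ZZ^t$, expanding the definition of $q^*$ gives
$$q^*(y+Bx/N)=q^*(y)+y\cdot x+\frac{x^TBx+2\,\ell\cdot x}{2N}\equiv q^*(y)\pmod1.$$
So $q^*$ is constant modulo $1$ on cosets of $C[N]$. These cosets are represented by $kb$ for $0\leq k<D$. By \eqref{reciprocity}, $\Sigma(q)$ is a positive multiple of $\ee(t/8)\sum_{k\in\ZZ_D}\ee(-q^*(kb))$. Here
$$q^*(kb)=\frac{\alpha k^2+\mu k}{2D}+\nu,\qquad\mu=2Db^TB^{-1}\ell,\qquad\nu=\frac{\ell^TB^{-1}\ell}{2N},$$
and we compute $\mu$ and $\nu$ by Lemma \ref{tools}(4).

Since $q^*(Db)\equiv q^*(0)$, the number $\mu$ is an integer with the parity of $\alpha D$. Put $(\alpha',\mu')=(\alpha+D,\mu+D)$ if $\alpha D$ is odd, and $(\alpha',\mu')=(\alpha+2D,\mu)$ otherwise. Neither substitution changes $q^*(kb)$ modulo $1$. Now $\alpha'>0$, and both $\alpha'D$ and $\mu'$ are even. With $k_0=c\mu'/2$, completing the square gives
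$$q^*(kb)\equiv\frac{\alpha'(k+k_0)^2}{2D}-\frac{\alpha'k_0^2}{2D}+\nu\pmod1.$$
Thus $\Sigma(q)$ is a positive multiple of $\ee(t/8-\nu+\alpha'k_0^2/2D)$ times the complex conjugate of \eqref{gauss}. All of the integers involved have $\Ot(t)$ bits, so the phase is found in time $\Ot(t^2)$ and space $\Ot(t)$.
\end{proof}

\section{Conclusion and future directions}
\label{conclusion}

Clifford circuits over any finite abelian group can be simulated, up to logarithmic factors, at the cost of Wiedemann's algorithm for one sparse linear system. For probabilities and amplitudes it will be hard to go further. Guan and Regan \cite{guan} read the rank of a matrix over $\F_2$ off an output probability of a circuit with one $CZ$ gate for each nonzero entry. An exponent below $2$ in parts (2) or (3) of Theorem \ref{main} would therefore give an exponent below $2$ for the rank of a sparse matrix.

We know of no such obstruction for unconditioned sampling, which a quantum computer performs in linear time. Our results show that its speedup on this task is at most quadratic, up to logarithmic factors. Whether there is any polynomial speedup remains open. Circuits of small treewidth, including planar ones, already have faster simulations \cite{gosset, pang}.

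We have not been able to extend Theorem \ref{main-deep} to groups such as $\ZZ_4$ or $\ZZ_2\times\ZZ_4$. The Lanczos iteration needs a field. The integer lift needs a matrix with small entries and fast multiplication, and multiplying out a deep circuit over $\ZZ$ produces large entries. For such groups tableau methods remain faster than Theorem \ref{main} on sufficiently deep circuits. It would also be interesting to remove the error probability, and to handle many rounds of adaptive gates without solving a new system in each round.

\end{document}
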